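\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\Pr{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\lac{\lambda_{\mathrm c}}
\newcommand\bp{\beta^+}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\Gk[1]{G^{\cV}(n,#1)}
\newcommand\Po{\operatorname{Po}}
\newcommand\Bin{\operatorname{Bin}}

\begin{document}
\title{The $k$-core, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pittel, Spencer and Wormald determined the asymptotic size of the $k$-core of
$G(n,\la/n)$, and Riordan extended their theorem to inhomogeneous random graphs.
We give a short proof of both results. Adding vertices one at a time, and using
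only symmetry and monotonicity, we show that the expected proportion of vertices
survives $n/\sqrt{\log n}$ rounds of parallel peeling. Among so many rounds there
are plenty that delete few vertices, and sprinkling then halts the peeling at one
of them. The lower bound uses no configuration model, no differential equations
and no concentration inequality.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. If we repeatedly delete from a graph $G$ all vertices of
degree less than $k$, a procedure known as \emph{peeling}, then what is left at
the end is the \emph{$k$-core} of $G$. It contains every subgraph of minimum
degree at least $k$. We write $c_k(G)$ for its number of vertices. The study of
cores in random graphs began with Bollob\'as~\cite{Bol}.

A branching process predicts the value of $c_k(G(n,\la/n))$. Near a typical vertex
the graph looks like the Galton--Watson tree $X_\la$ with $\Po(\la)$ offspring.
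Let $\bp(\la)$ be the probability that the root of $X_\la$ lies in a $k$-regular
subtree. Pittel, Spencer and Wormald~\cite{PSW} proved that, away from a single
critical value of $\la$, the core has $\bp(\la)n+o_p(n)$ vertices. Here $o_p(n)$
is a quantity whose ratio to $n$ tends to $0$ in probability; we also write
\emph{whp} for `with probability tending to $1$ as $n\to\infty$'. The upper bound
comes from looking at a bounded number of rounds of peeling. The difficulty is
the lower bound, where one must exclude a slow cascade of deletions that
eventually destroys the core.

Many proofs are now available, among them \cite{CW,Coop,JL,Kim,Mol}. The simplest
we know is that of Janson and Luczak~\cite{JL}. They condition on the degrees, pass
to the configuration model, represent peeling by continuous-time death processes,
and control these uniformly in time by the Glivenko--Cantelli theorem.
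Riordan~\cite{Rio} worked directly with the branching process, constructing a
robust local event that forces a vertex into the core. His argument is longer, but
it covers the inhomogeneous graphs of Bollob\'as, Janson and Riordan~\cite{BJR},
and it underlies the extension in~\cite{BCZ} to percolation on dense graphs.
Cooley, Lee and Ravelomanana~\cite{CLR} treat general message-passing processes on
multi-type graphs under a stability hypothesis. Recently Dhara, Pandey and
Schulman~\cite{DPS} gave a necessary and sufficient condition for the local limit
to predict the outcome of a deletion process. For its verification in
inhomogeneous graphs they refer to a companion paper, which we have not seen.

The proof given here never describes the distribution of a partly peeled graph,
and its lower bound needs no exploration of neighbourhoods. In outline it runs as
follows. Call a vertex \emph{good at time $t$} if, given one extra edge that is
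never deleted, it would survive $t$ rounds of peeling. Choose $a$ with
$\Pr(\Po(\la a)\ge k-1)>a$, and let $\tau$ be the first time at which the
proportion of good vertices is below $a$. Now add a vertex to the graph. With
probability greater than $a$ it has $k-1$ neighbours that were good at time
$\tau-1$, and then it is good at time $\tau$. But the new vertex is a typical
vertex of the enlarged graph, so if $\tau$ were unchanged this probability would be
at most $a$. Thus each new vertex has a definite chance of increasing $\tau$, and
adding $\eps n$ vertices pushes $\tau$ beyond $T\approx n/\sqrt{\log n}$. The first $T$
rounds delete on average at most $\sqrt{\log n}$ vertices each. A few extra random
edges will therefore rescue all the vertices of one of these rounds, and peeling
stops there.

Several ingredients are borrowed. Comparing $G$ with $G-v$ is the cavity method,
and our good vertices are a finite-time version of those in the heuristic
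described by Dembo and Montanari~\cite{DM}. Averaging a cavity computation over
the size of the system is familiar from Aizenman, Sims and Starr~\cite{ASS}.
Sprinkling is classical; see, for example,~\cite{AKS}. From~\cite{Rio} we take the
idea of proving the lower bound with a little slack in $\la$, the local upper
bound, and the reduction of general kernels to finitely many types. What we believe
to be new is the use of the time $\tau$ (Lemma~\ref{l:wait}) together with the
rescue of a whole round (Lemma~\ref{l:sprinkle}). We obtain the results with error
$o_p(n)$, as they are stated in~\cite{Rio}; we do not recover the finer error terms
of~\cite{PSW}, or the results of~\cite{JL} on prescribed degrees.

Section~\ref{s:unif} contains the whole proof for $G(n,\la/n)$. In
Section~\ref{s:inhom} the same three lemmas give Riordan's theorems on
inhomogeneous graphs.

\section{The uniform case}\label{s:unif}

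Write $\Psi_j(x)=\Pr(\Po(x)\ge j)$. A rooted tree has property $\cB_t$ if it
contains a $(k-1)$-ary tree of height $t$ with the same root. It has property
$\cB_t^+$ if at least $k$ children of the root have property $\cB_{t-1}$. As
$t\to\infty$, the probabilities of these properties for $X_\la$ decrease to limits
$\beta(\la)$ and $\bp(\la)$. Conditioning on the first generation shows that
\begin{equation}\label{fix}
 \beta(\la)=\Psi_{k-1}\bigl(\la\beta(\la)\bigr),\qquad
 \bp(\la)=\Psi_k\bigl(\la\beta(\la)\bigr),
\end{equation}
and that $\beta(\la)$ is the largest solution of the first equation. Put
$\lac=\inf\{\la:\beta(\la)>0\}$.

Both functions are continuous at every $\la\ne\lac$. To see this, let
$g(x)=\Psi_{k-1}(x)/x$. The function $x^2g'(x)$ tends to $0$ at $0$, and its
derivative $x\Psi_{k-1}''(x)$ has the sign of $k-2-x$. Hence, for some $x_0\ge0$,
the function $g$ increases on $(0,x_0)$ and decreases strictly to $0$ on
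$(x_0,\infty)$. For $\la>\lac=1/\sup g$, the number $\la\beta(\la)$ is the unique
$x>x_0$ with $g(x)=1/\la$, and this depends continuously on $\la$.

\begin{theorem}[Pittel, Spencer and Wormald~\cite{PSW}]\label{t:unif}
For fixed $k\ge2$ and $\la>0$ with $\la\ne\lac$,
\[
 c_k\bigl(G(n,\la/n)\bigr)=\bp(\la)n+o_p(n).
\]
\end{theorem}

We need a slight variant of peeling. Give each vertex a \emph{quota}, and in each
round delete simultaneously all vertices whose current degree is below their quota.
For $j\in\{k-1,k\}$, let $S_t^j(G)$ be the set of vertices $v$ that survive $t$
rounds when $v$ has quota $j$ and all other vertices have quota $k$. We abbreviate
\[
 B_t(G)=S_t^{k-1}(G),\qquad C_t(G)=S_t^k(G).
\]
Thus $B_t(G)$ is the set of good vertices of the outline, and $C_t(G)$ is what
remains after $t$ rounds of ordinary peeling. All these sets equal $V(G)$ when
$t=0$, and they can only grow when vertices or edges are added to $G$.

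\begin{lemma}\label{l:cavity}
Let $j\in\{k-1,k\}$ and $t\ge0$. A vertex $v$ with at least $j$ neighbours in
$B_t(G-v)$ belongs to $S_{t+1}^j(G)$.
\end{lemma}

\begin{proof}
For each neighbour $u\in B_t(G-v)$ of $v$, peel $G-v$ with the quota of $u$ lowered
to $k-1$, and let $D_s(u)$ be the set remaining after $s$ rounds. Put
$U_s=\{v\}\cup\bigcup_uD_s(u)$. For $s\le t$ we have $u\in D_s(u)$, so $v$ has at
least $j$ neighbours in $U_s$. Also, every $w\in D_{s+1}(u)$ has at least $k$
neighbours in $U_s$: it has $k$ in $D_s(u)$ if $w\ne u$, while $u$ has $k-1$ there
and is joined to $v$.

Now peel $G$, giving $v$ quota $j$. By induction on $s\le t$, all of $U_s$ survives
$s$ rounds. Hence $v$ survives round $t+1$.
\end{proof}

The next lemma isolates the counting in the outline. In applications, $\tau_m$
records the first failure after $m$ vertices have been added, and $E_m$ is an event
concerning the last vertex added.

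\begin{lemma}\label{l:wait}
Let $\tau_0\le\tau_1\le\dots\le\tau_M$ be random elements of
$\{1,2,\dots\}\cup\{\infty\}$, where $M\ge1$, and let $\delta>0$. Suppose that for
each $s\in\{1,\dots,N\}$ there are a number $a\in[0,1]$ and events $E_1,\dots,E_M$
such that, for $1\le m\le M$,
\begin{align}
 \Pr\bigl(E_m\cap\{\tau_{m-1}=s\}\bigr)&\ge(a+\delta)\,\Pr(\tau_{m-1}=s),\label{before}\\
 \Pr\bigl(E_m\cap\{\tau_m=s\}\bigr)&\le a\,\Pr(\tau_m=s).\label{after}
\end{align}
Then $\Pr(\tau_M\le N)\le 2N/(\delta M)$.
\end{lemma}

\begin{proof}
Fix $s$ and put $q_m=\Pr(\tau_m=s)$. If $\tau_{m-1}=s$, then either $\tau_m=s$ or
$\tau_m>s$. So \eqref{before} and \eqref{after} give
\[
 (a+\delta)q_{m-1}\le aq_m+\Pr(\tau_{m-1}=s<\tau_m).
\]
The events on the right are disjoint for different $m$. Summing over $m$,
\[
 \delta\sum_{m=0}^{M-1}q_m\le a(q_M-q_0)+1\le2.
\]
Summing next over $s$ gives $\sum_{m=0}^{M-1}\Pr(\tau_m\le N)\le2N/\delta$, and each
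term of this sum is at least $\Pr(\tau_M\le N)$.
\end{proof}

The last lemma turns survival for many rounds into membership of the core.

\begin{lemma}\label{l:sprinkle}
Let $G$ be a fixed graph with at most $n$ vertices, let $T\ge1$, and write
$C_t=C_t(G)$. Let $H$ be a random graph on $V(G)$ with independent edges. Suppose
that each vertex outside $C_T$ has probability at least $h>0$ of having $k$ or more
$H$-neighbours in $C_T$. Then
\[
 \Pr\bigl(c_k(G\cup H)<|C_T|\bigr)\le\exp\bigl(-Th^{n/T}\bigr).
\]
\end{lemma}

\begin{proof}
Call a vertex outside $C_T$ \emph{rescued} if it has at least $k$ $H$-neighbours in
$C_T$. Different vertices are rescued independently, since the events involve
disjoint sets of edges. For $1\le t\le T$, let $L_t=C_{t-1}\setminus C_t$. Each
vertex of $C_t$ has at least $k$ $G$-neighbours in $C_{t-1}$. So if every vertex of
$L_t$ is rescued, then $C_{t-1}$, which contains $C_T$, lies in the $k$-core of
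$G\cup H$. The sets $L_t$ are disjoint, so the probability that this happens for no
$t$ is at most
\[
 \prod_{t=1}^T\bigl(1-h^{|L_t|}\bigr)\le\exp\Bigl(-\sum_{t=1}^Th^{|L_t|}\Bigr)
 \le\exp\bigl(-Th^{n/T}\bigr),
\]
by the inequality of arithmetic and geometric means and $\sum_t|L_t|\le n$.
\end{proof}

From now on we take $T=\lceil n/\sqrt{\log n}\,\rceil$. All that matters is that
$T=o(n)$, and that $Th^{n/T}\to\infty$ for every fixed $h>0$.

\begin{proof}[Proof of Theorem~\ref{t:unif}]
For the lower bound, fix $c,\eps\in(0,1)$ with $(1-\eps)^2>c$. We show that whp
\begin{equation}\label{goal}
 c_k\bigl(G(n,\la/n)\bigr)\ge(1-\eps)\bp(c\la)n.
\end{equation}
This suffices, since we may let $\eps\to0$ and then $c\to1$, and $\bp$ is continuous
at $\la$. We may assume that $y=c\la\beta(c\la)$ is positive. Put $a_j=\Psi_j(y)$
for $j\in\{k-1,k\}$, so that by \eqref{fix} we have $y=c\la a_{k-1}$ and
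$a_k=\bp(c\la)$.

Let $G$ and $H$ be independent copies of $G(n,(1-\eps)\la/n)$ and $G(n,\eps\la/n)$.
Their union may be regarded as a subgraph of $G(n,\la/n)$. Put
$M=\lfloor\eps n\rfloor$, and for $0\le m\le M$ let $G_m$ be the subgraph of $G$
induced by its first $n-M+m$ vertices. Each $G_m$ has at least $(1-\eps)n$ vertices,
and $G_M=G$.

For $1\le t\le T$ and $j\in\{k-1,k\}$, say that $G_m$ \emph{passes test $(t,j)$} if
\[
 |S_t^j(G_m)|\ge(1-\eps)a_jn.
\]
List these $N=2T$ tests in order of increasing $t$. Let $\tau_m$ be the position in
the list of the first test that $G_m$ fails, with $\tau_m=\infty$ if it passes them
all. By monotonicity, $\tau_0\le\dots\le\tau_M$.

We check the hypotheses of Lemma~\ref{l:wait}. Suppose that test $(t,j)$ has
position $s$, and take $a=a_j$. Let $v$ be the last vertex of $G_m$, so
$G_{m-1}=G_m-v$, and let $E_m$ be the event that $v\in S_t^j(G_m)$.

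If $\tau_{m-1}=s$, then $|B_{t-1}(G_{m-1})|\ge(1-\eps)a_{k-1}n$, either because an
earlier test was passed or because $t=1$. The edges at $v$ are independent of
$G_{m-1}$. By Lemma~\ref{l:cavity}, given any $G_{m-1}$ with $\tau_{m-1}=s$, the
probability of $E_m$ is therefore at least
\[
 \Pr\Bigl(\Bin\bigl(\lceil(1-\eps)a_{k-1}n\rceil,\,(1-\eps)\la/n\bigr)\ge j\Bigr).
\]
This expression does not involve $t$ or $m$, and it tends to
$\Psi_j\bigl((1-\eps)^2y/c\bigr)>\Psi_j(y)=a_j$. So \eqref{before} holds for all
large $n$, with a constant $\delta>0$.

If $\tau_m=s$, then $S_t^j(G_m)$ contains less than a proportion $a_j$ of the
vertices of $G_m$. Both the law of $G_m$ and the event $\{\tau_m=s\}$ are invariant
under permutations of the vertices. So, given this event, all vertices are equally
likely to lie in $S_t^j(G_m)$, and \eqref{after} follows.

Lemma~\ref{l:wait} now shows that $G$ fails some test with probability at most
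$4T/(\delta M)=o(1)$. In particular, whp $|C_T(G)|\ge(1-\eps)a_kn$. Given such a
$G$, and for $n$ large, Lemma~\ref{l:sprinkle} applies with
$h=\frac12\Psi_k\bigl(\eps(1-\eps)\la a_k\bigr)$. This proves \eqref{goal}.

\medskip
The upper bound is the usual one. Fix $t$, and explore breadth first to depth $t$
from two independent uniformly random vertices of $G(n,\la/n)$. While only boundedly
many vertices have been found, the number of new neighbours of a vertex is within
$o(1)$ of $\Po(\la)$ in total variation, and an additional edge between vertices
already found has probability $O(1/n)$. So the two balls can be coupled to agree whp
with the first $t$ generations of two independent copies of $X_\la$. By Chebyshev's
inequality, all but $o_p(n)$ vertices have a tree as their ball of radius $t$, and
for $\Pr(X_\la\in\cB_t^+)n+o_p(n)$ vertices this tree has property $\cB_t^+$. If the
ball around a vertex of $C_t$ is a tree, then it has this property. Hence
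\begin{equation}\label{upper}
 c_k\bigl(G(n,\la/n)\bigr)\le\bigl|C_t\bigl(G(n,\la/n)\bigr)\bigr|
 \le\Pr(X_\la\in\cB_t^+)n+o_p(n),
\end{equation}
and we let $t\to\infty$.
\end{proof}

For $k\ge3$ and $\la<\lac$ the core is in fact empty whp. This follows in the usual
way from Theorem~\ref{t:unif} and the first-moment result of \L uczak~\cite{Luc}
that, for some $\eta=\eta(\la)>0$, whp the $k$-core is either empty or has at least
$\eta n$ vertices.

\section{Inhomogeneous random graphs}\label{s:inhom}

We use the model of~\cite{BJR}. Let $\mu$ be a Borel probability measure on a
separable metric space $\cS$. A \emph{continuity set} is a Borel set whose boundary
has measure zero. For each $n$, the vertices $1,\dots,n$ have random \emph{types}
$x_1,\dots,x_n\in\cS$, and we require that $\#\{v:x_v\in A\}/n\to\mu(A)$ in
probability for every continuity set $A$. These data form a \emph{vertex space}
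$\cV$. A \emph{kernel} is a symmetric measurable function
$\ka:\cS^2\to[0,\infty)$. Given the types, the graph $\Gk\ka$ contains each edge
$uv$ independently with probability $\min\{\ka(x_u,x_v)/n,1\}$.

In the associated branching process $X_\ka$, the root has a type drawn from $\mu$,
and the types of the children of a particle of type $x$ form a Poisson process of
intensity $\ka(x,z)\,d\mu(z)$. Let $\beta(\ka)$ and $\bp(\ka)$ be the limits of
$\Pr(X_\ka\in\cB_t)$ and $\Pr(X_\ka\in\cB_t^+)$. All these quantities are increasing
in $\ka$. When $\ka$ is integrable, $X_\ka$ is almost surely locally finite, so
$\bp(\ka)$ is again the probability that the root lies in a $k$-regular subtree.

\subsection{The finite-type case}

A kernel is \emph{regular finitary} if $\cS$ has a partition into continuity sets
$A_1,\dots,A_r$ such that $\ka$ takes a constant value $\ka(i,l)$ on each
$A_i\times A_l$. Every kernel on a finite space is of this form. Put
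$\mu_i=\mu(A_i)$, and write $\beta_i(\ka)$ and $\bp_i(\ka)$ for the two limits above
when the type of the root lies in $A_i$. In place of \eqref{fix} we have
\begin{equation}\label{fix2}
 \beta_i(\ka)=\Psi_{k-1}\Bigl(\sum_l\ka(i,l)\mu_l\beta_l(\ka)\Bigr),\qquad
 \bp_i(\ka)=\Psi_k\Bigl(\sum_l\ka(i,l)\mu_l\beta_l(\ka)\Bigr),
\end{equation}
while $\beta(\ka)=\sum_i\mu_i\beta_i(\ka)$ and $\bp(\ka)=\sum_i\mu_i\bp_i(\ka)$.

\begin{theorem}[Riordan~\cite{Rio}]\label{t:fin}
Fix $k\ge2$ and a regular finitary kernel $\ka$ on a vertex space $\cV$. For every
$c\in(0,1)$ and $\eta>0$, whp
\[
 \bp(c\ka)-\eta\le c_k\bigl(\Gk\ka\bigr)/n\le\bp(\ka)+\eta.
\]
In particular, if $c\mapsto\beta(c\ka)$ is continuous at $1$, then
$c_k(\Gk\ka)=\bp(\ka)n+o_p(n)$.
\end{theorem}

\begin{proof}
Let $V_i$ be the set of vertices with type in $A_i$, and put $n_i=|V_i|$. By
conditioning on the types, we may assume that these sets are deterministic and that
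$n_i/n\to\mu_i$.

For the lower bound, fix $\eps\in(0,1)$ with $(1-\eps)^2>c$. Put
$y_i=c\sum_l\ka(i,l)\mu_l\beta_l(c\ka)$ and $a_{i,j}=\Psi_j(y_i)$, and let
$I=\{i:\mu_iy_i>0\}$. By \eqref{fix2},
\begin{equation}\label{yi}
 y_i=c\sum_{l\in I}\ka(i,l)\mu_la_{l,k-1},\qquad
 \bp(c\ka)=\sum_{i\in I}\mu_ia_{i,k}.
\end{equation}
We may assume that $I$ is non-empty, and we discard every $V_i$ with $i\notin I$. On
the remaining vertices, let $G$ and $H$ be independent random graphs with kernels
$(1-\eps)\ka$ and $\eps\ka$. Put $M=\lfloor\eps\min_{i\in I}n_i\rfloor$, and let
$G_m$ be the subgraph of $G$ induced by the first $n_i-M+m$ vertices of each $V_i$.
So each step now adds one vertex to every class.

For $1\le t\le T$, $j\in\{k-1,k\}$ and $i\in I$, say that $G_m$ passes test
$(t,j,i)$ if
\[
 |S_t^j(G_m)\cap V_i|\ge(1-\eps)a_{i,j}n_i.
\]
List these $N=2|I|T$ tests in order of increasing $t$, and define $\tau_m$ as
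before. Suppose that test $(t,j,i)$ has position $s$. Take $a=a_{i,j}$, let $v$ be
the last vertex of $G_m$ in $V_i$, and let $E_m$ be the event that
$v\in S_t^j(G_m)$.

Given any $G_{m-1}$ with $\tau_{m-1}=s$, the set $B_{t-1}(G_{m-1})$ has at least
$(1-\eps)a_{l,k-1}n_l$ vertices in $V_l$ for every $l\in I$. The number of
neighbours of $v$ in this set thus dominates a sum of independent variables
\[
 \sum_{l\in I}\Bin\bigl(\lceil(1-\eps)a_{l,k-1}n_l\rceil,\,(1-\eps)\ka(i,l)/n\bigr).
\]
By \eqref{yi}, this sum converges in distribution to $\Po((1-\eps)^2y_i/c)$, whose
mean exceeds $y_i$. Since $B_{t-1}(G_{m-1})\subseteq B_{t-1}(G_m-v)$,
Lemma~\ref{l:cavity} gives \eqref{before} for large $n$, with a constant $\delta>0$.
If $\tau_m=s$, then $S_t^j(G_m)$ contains less than a proportion $a_{i,j}$ of
$V(G_m)\cap V_i$. Symmetry among these vertices gives \eqref{after}.

By Lemma~\ref{l:wait}, whp $|C_T(G)\cap V_l|\ge(1-\eps)a_{l,k}n_l$ for all $l\in I$.
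By \eqref{yi}, each $i\in I$ has $\ka(i,l)>0$ for some $l\in I$, so
Lemma~\ref{l:sprinkle} applies with a constant $h>0$. Hence whp
\[
 c_k(G\cup H)\ge(1-\eps)\sum_{i\in I}a_{i,k}n_i=(1-\eps)\bp(c\ka)n+o(n).
\]
Taking $\eps$ small gives the lower bound.

In the exploration that led to \eqref{upper}, a vertex of $V_i$ now has independent,
asymptotically $\Po(\ka(i,l)\mu_l)$ numbers of new neighbours in the classes $V_l$.
The same argument therefore shows that, for fixed $t$,
\begin{equation}\label{upper2}
 \bigl|C_t\bigl(\Gk\ka\bigr)\bigr|\le\Pr(X_\ka\in\cB_t^+)n+o_p(n),
\end{equation}
and the upper bound follows.

Finally, each $\beta_i(c\ka)$ is increasing in $c$. So if $\beta(c\ka)$ is continuous
at $c=1$, then so is every $\beta_i(c\ka)$ with $\mu_i>0$, and by \eqref{fix2} so is
$\bp(c\ka)$.
\end{proof}

\subsection{The general case}

We make the standard assumptions of~\cite{BJR}: the kernel $\ka$ is integrable and
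continuous almost everywhere, and the number of edges satisfies
\begin{equation}\label{edges}
 \frac1n\,\E\,e\bigl(\Gk\ka\bigr)\to\frac12\iint\ka\,d\mu\,d\mu.
\end{equation}
The analogue of $\la\ne\lac$ is Riordan's condition that $\bp$ be \emph{continuous
from below at $\ka$}. This means that $\bp(c_m\ka_m')\to\bp(\ka)$ for some regular
finitary kernels $\ka_m'\le\ka$ and some numbers $c_m\in(0,1)$.

We quote one approximation result, \cite[Lemma~7.3]{BJR}: under the standard
assumptions, there are regular finitary kernels $\ka_m$ with $\ka_m\le\ka$ everywhere
and $\ka_m\nearrow\ka$ almost everywhere. Replacing $\ka_m$ by
$\max_{\ell\le m}\ka_\ell$, we may assume that the sequence increases everywhere.

\begin{theorem}[Riordan~\cite{Rio}]\label{t:gen}
Fix $k\ge2$, and let $\ka$ be an integrable, almost everywhere continuous kernel on a
vertex space $\cV$, satisfying \eqref{edges}. If $\bp$ is continuous from below at
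$\ka$, then
\[
 c_k\bigl(\Gk\ka\bigr)=\bp(\ka)n+o_p(n).
\]
\end{theorem}

\begin{proof}
Write $G=\Gk\ka$. Since $G$ contains a copy of $\Gk{\ka_m'}$, Theorem~\ref{t:fin}
gives $c_k(G)\ge(\bp(c_m\ka_m')-\eta)n$ whp, for each $m$ and each $\eta>0$. This is
the lower bound.

For the upper bound, couple the graphs $G^{(m)}=\Gk{\ka_m}$ so that
$G^{(1)}\subseteq G^{(2)}\subseteq\dots\subseteq G$. By bounded convergence each
$\ka_m$ satisfies \eqref{edges}. So, as $n\to\infty$,
\[
 \frac1n\,\E\bigl(e(G)-e(G^{(m)})\bigr)\to\gamma_m:=\frac12\iint(\ka-\ka_m)\,d\mu\,d\mu,
\]
and $\gamma_m\to0$ as $m\to\infty$. Put
\[
 Z_{t,m}=C_t(G)\setminus C_t(G^{(m)}),\qquad
 z_t=\limsup_{m\to\infty}\,\limsup_{n\to\infty}\,\E|Z_{t,m}|/n.
\]
We claim that $z_t=0$ for every $t$. Certainly $z_0=0$. A vertex of $Z_{t+1,m}$ has
at least $k$ $G$-neighbours in $C_t(G)$, but fewer than $k$ $G^{(m)}$-neighbours in
$C_t(G^{(m)})$. So, for any $\ell\le m$, it either meets an edge of $G$ outside
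$G^{(\ell)}$ or has a $G^{(\ell)}$-neighbour in $Z_{t,m}$. Writing $d_\ell$ for degrees
in $G^{(\ell)}$, we obtain
\[
 |Z_{t+1,m}|\le2\bigl(e(G)-e(G^{(\ell)})\bigr)+\sum_{u\in Z_{t,m}}d_\ell(u).
\]
With $K_\ell=\max\ka_\ell$, we have $\E\,d_\ell(u)^2\le K_\ell^2+K_\ell$ for every
vertex $u$. The Cauchy--Schwarz inequality now gives
\[
 z_{t+1}\le2\gamma_\ell+\sqrt{(K_\ell^2+K_\ell)z_t}\qquad\text{for every }\ell,
\]
and the claim follows by induction.

Given $\eta>0$, choose $t$ with $\Pr(X_\ka\in\cB_t^+)\le\bp(\ka)+\eta$. As
$\ka_m\le\ka$, it follows from \eqref{upper2} that
$|C_t(G^{(m)})|\le(\bp(\ka)+2\eta)n$ whp, for each $m$. Since
$c_k(G)\le|C_t(G^{(m)})|+|Z_{t,m}|$, Markov's inequality gives
\[
 \Pr\bigl(c_k(G)>(\bp(\ka)+3\eta)n\bigr)\le\frac{\E|Z_{t,m}|}{\eta n}+o(1).
\]
Letting $n\to\infty$ and then $m\to\infty$ completes the proof.
\end{proof}

\begin{remark}
In~\cite{Rio}, Theorem~\ref{t:gen} carries one further hypothesis, on the paths of
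$G$ that are missing from the graphs $G^{(m)}$. It is used there only for the upper
bound, and the induction on $t$ above makes it unnecessary. Riordan applies the
theorem to the power-law kernel $\ka(x,y)=c/\sqrt{xy}$ on $(0,1]^2$, verifying
continuity from below and evaluating $\bp(\ka)$. Those calculations concern the
branching process alone, and we do not repeat them.
\end{remark}

\end{document}
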